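\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{The Arnol'd conjecture for real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
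We determine all real flag manifolds that satisfy the strong Arnol'd conjecture on degenerate Lagrangian intersections. They are the real, complex, quaternionic and octonionic projective spaces, and the spheres at infinity of the corresponding hyperbolic spaces. Gong proved the conjecture in four of these eight cases; we prove it in the other four. Every remaining real flag manifold, monotone or not, meets some Hamiltonian image of itself in fewer points than the least number of critical points of a smooth function on it.
\end{abstract}

\maketitle

\section{Introduction}

For a closed connected Lagrangian submanifold $L^n$ of a closed symplectic manifold $(M,\omega)$, put
\[
\Int(L)=\min\big\{\sharp(L\cap\varphi(L)) : \varphi\text{ is a Hamiltonian diffeomorphism of }M\big\}.
\]
No transversality is assumed. Let $\Crit(L)$ be the least number of critical points of a smooth function on $L$. Let $cl(L)$ be the $\Z_2$-cup-length, normalized by $cl(S^n)=2$. Then $cl(L)\le\Crit(L)$ by Ljusternik--Schnirelman theory, and graphs of small exact one-forms show that $\Int(L)\le\Crit(L)$. The following problem goes back to Arnol'd \cite{Ar} and Givental \cite{Gi}.

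\begin{conj}
If $L$ is the fixed locus of an antisymplectic involution, then $\Int(L)=\Crit(L)$ (\emph{strong form}), and in particular $\Int(L)\ge cl(L)$ (\emph{homological form}).
\end{conj}

Floer \cite{Fl1} and Hofer \cite{Ho} proved the cup-length estimate for weakly exact Lagrangians. Givental \cite{Gi} and Chang--Jiang \cite{CJ} treated $\R P^m\subset\C P^m$. Using the spectral norm bounds of Kislev and Shelukhin \cite{KS}, Gong \cite[Theorem~1]{Go1} proved the conjecture for $\R P^m\subset\C P^m$, the diagonal of $\C P^m$, $\bH P^m\subset Gr(2,2m+2)$, and the real sphere in a quadric. In these cases $cl(L)=\Crit(L)$, so the two forms agree.

The transverse Arnol'd--Givental conjecture is now a theorem \cite{BSWX}, but the degenerate one is false in general. Hamiltonian diffeomorphisms with too few fixed points were found on the quadric threefold \cite{OA} and on $S^2\times S^2$ \cite{Ji}. Blakey and Krutowski \cite{BK} found them on several families of isotropic Grassmannians. Jiao and Yuan \cite{JY} found them on manifolds having a sphere of Chern number zero and small positive area. Gong \cite{Go2} showed that $\Int(L)=2$ for the monotone Clifford tori in $S^2\times S^2$ and $\C P^2$.

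It is thus natural to ask for which Lagrangians the conjecture does hold. The four examples of \cite[Theorem~1]{Go1} are \emph{real flag manifolds}, that is, real loci of adjoint orbits of compact semisimple Lie groups (see Section~\ref{ss:flag}). We decide the strong form for this entire class. There is no assumption on the dimension, on irreducibility, or on monotonicity.

\begin{thm}\label{thm:main}
Let $L\subset M$ be a real flag manifold of positive dimension.
\begin{enumerate}
\item[(a)] If $(M,L)$ appears in the table below, then $\Int(L)=cl(L)=\Crit(L)$.
\item[(b)] Otherwise $\Int(L)\le\Crit(L)-1$.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\F&\text{projective space, }m\ge1&\text{boundary of hyperbolic space, }m\ge2\\ \hline
\R&(\C P^m,\ \R P^m)&(Q^{m-1},\ S^{m-1})\\
\C&(\C P^m\times(\C P^m)^-,\ \Delta_{\C P^m})&(Fl(1,m;m+1),\ S^{2m-1})\\
\bH&(Gr(2,2m+2),\ \bH P^m)&(IG(2,2m+2),\ S^{4m-1})\\
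\bO&(E_6/P_1,\ \bO P^2)&(F_4/P_4,\ S^{15})
\end{array}
\]
\end{thm}

Here $Fl(1,m;m+1)$ is the point--hyperplane incidence variety of $\C P^m$, and $IG(2,2m+2)$ is the Grassmannian of isotropic planes for a complex symplectic form. The new cases of (a) are $\bO P^2$ and the last three entries of the right column.

Part (b) also refutes the homological form whenever $cl(L)=\Crit(L)$. For example:

\begin{cor}\label{cor:cl}
We have $\Int(L)<cl(L)$ for every product of two or more entries of the table, for every real quadric $(S^i\times S^j)/\pm1\subset Q^{i+j}$ with $i,j\ge1$, and for every real flag manifold of dimension between one and five that is not in the table.
\end{cor}

\subsection{Notations and conventions}
Homology has $\Z_2$-coefficients unless stated otherwise. For monotone $L$ we follow \cite{Go1}: $N_L$ is the minimal Maslov number, $A_L$ is the least positive area of a disk, $QH_*(L)$ is the quantum homology over $\Lambda=\Z_2[t^{-1},t]]$ with $\deg t=-N_L$, and $\ell(\alpha,H)$ is the Lagrangian spectral invariant. The flow of a Hamiltonian $H$ is $\varphi_H^t$.

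For two Lagrangians, $\mathcal P(L_0,L_1)$ is the space of paths from $L_0$ to $L_1$. A \emph{strip} is a path in this space between two constant paths at transverse intersection points. Its Maslov--Viterbo index is normalized to be the Fredholm index when the strip is holomorphic.

\subsection{Main results}
Theorem~\ref{thm:main} rests on two statements that are not specific to flag manifolds. For the new spheres, the quantum square of the point class vanishes for degree reasons, so the factorization method of \cite{Go1} does not give the bound. We add a third inequality to the two Ljusternik--Schnirelman inequalities of that paper.

\begin{thm}\label{thm:LS}
Let $L^n\subset M$ be monotone and $1\le k\le N_L-2$. Let $z:Z\to M\setminus L$ be a smooth map from a closed manifold of dimension $2n-k-1$. Counting Floer strips that meet $z$ defines a $\Lambda$-linear map $\cD_z:QH_*(L)\to QH_{*-k}(L)$, which depends only on the homotopy class of $z$. If $L\cap\varphi_H^1(L)$ is finite and $\cD_z\alpha\ne0$, then
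\[
\ell(\cD_z\alpha,H)<\ell(\alpha,H).
\]
\end{thm}

The operator is a form of Floer's action of the cohomology of the path space \cite{Fl1}, and is related to the bulk deformations of \cite{FOOO}. For $S^3\subset Fl(1,2;3)$, our computation of it parallels the Floer homology computation of Nohara and Ueda \cite{NU}.

The second statement is a Whitney trick that merges intersections.

\begin{thm}\label{thm:merge}
Let $L_0,L_1\subset M^{2n}$ be closed Lagrangians. Suppose that $L_0\cap L_1$ is the disjoint union of a finite set $F$ and a sphere $S\cong S^k$ along which the intersection is clean, where $n\ge2k+3$. Assume one of the following.
\begin{enumerate}
\item[(i)] $k=0$, and the two points of $S$ are joined by a strip of area zero whose index has absolute value at most $n-2$.
\item[(ii)] $k\in\{1,3\}$, and the inclusion $S\to\mathcal P(L_0,L_1)$ as constant paths is null-homotopic.
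\end{enumerate}
Then some Hamiltonian image of $L_1$ meets $L_0$ in exactly $\sharp F+1$ points.
\end{thm}

Takens \cite{Ta} merged critical points lying on one level of a function. Fixed points of equal action were merged by Buhovsky, Humili\`ere and Seyfaddini \cite{BHS} for homeomorphisms, and in \cite{Ji,JY} for diffeomorphisms; a related strategy of Abouzaid and Shelukhin is mentioned in \cite{BK}. Gong \cite{Go2} merged intersection points in his two examples. Case (i) is a Lagrangian counterpart of \cite[Proposition~2.8]{JY}.

To apply Theorem~\ref{thm:merge}, we must change the action of an intersection point by a whole period without creating new intersections. In most cases we do this by inflation \cite{LM} along a divisor passing between the two Lagrangians. The divisor is turned into a two-form as in Duval and Sibony \cite{DS}. For one family of root data this method does not apply. There a sphere of intersection points appears, and we use case (ii).

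\subsection{Organization of the paper}
Section~\ref{sec:pre} collects facts on flag manifolds and spectral invariants. Section~\ref{sec:lower} proves Theorem~\ref{thm:LS} and Theorem~\ref{thm:main}(a). Section~\ref{sec:merge} proves Theorem~\ref{thm:merge}. Section~\ref{sec:upper} proves Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:cl}. Section~\ref{sec:rem} states what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Real flag manifolds}\label{ss:flag}
We refer to \cite{DKV,He1} for this material. Let $\fg=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real semisimple Lie algebra, with Cartan involution $\vartheta$. Let $G_\C$ be the simply connected group of $\fg\otimes\C$. Let $G,K,U$ be its connected subgroups with Lie algebras $\fg$, $\mathfrak k$, $\mathfrak k\oplus i\mathfrak p$. For $\xi\in\mathfrak p$ put
\[
M=\Ad(U)\xi,\qquad L=\Ad(K)\xi .
\]
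The Kirillov--Kostant--Souriau form $\omega$ makes $M$ a simply connected K\"ahler manifold, on which $G_\C$ acts holomorphically. Conjugation with respect to $\fg$ induces an antiholomorphic isometric involution $\tau$ with fixed locus $L$, and $L$ is a $G$-orbit. We may assume that $\xi$ has a nonzero component in every simple ideal of $\fg$.

If $H$ is autonomous and $\tau$-invariant, then $\tau\varphi_H^t\tau=\varphi_H^{-t}$. Hence, for $y\in L$,
\begin{equation}\label{e:sym}
\varphi_H^1(y)\in L\iff\varphi_H^2(y)=y .
\end{equation}

Fix a maximal abelian subspace $\fa\subset\mathfrak p$ containing $\xi$, and identify it with its dual. Let $\Sigma$ be the restricted root system, $W$ its Weyl group, and $m_\alpha=\dim\fg_\alpha$. Order the roots so that $\xi$ is dominant, and let $\Theta$ be the set of simple roots that are positive on $\xi$. We use two facts.

\begin{enumerate}
\item[(F1)] For $X\in\fa$, the function $h_X(y)=\langle X,y\rangle$ is $\tau$-invariant. Its gradient flow is $\exp(tX)$ and its Hamiltonian flow is $\exp(itX)$. For regular $X$, the restriction $h_X|_L$ is Morse with critical set $W\xi$.
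\item[(F2)] For $y\in W\xi$, the map $Y\mapsto\exp(Y)y$ identifies $\bigoplus_{\alpha(y)<0}\fg_\alpha$ with an open dense subset of $L$. These charts cover $L$. They complexify to charts of $M$ in which $\exp(\fa\otimes\C)$ acts linearly.
\end{enumerate}

\begin{lem}\label{lem:cases}
If $(M,L)$ is not in the table, then one of the following holds.
\begin{enumerate}
\item[(I)] Some point of $W\xi\setminus\{\xi\}$ is not the image of $\xi$ under a reflection of $W$.
\item[(II)] $\Sigma=B_r$ with $r\ge2$ and $\xi\in\R e_1$, or $\Sigma=BC_2$ and $\xi\in\R(e_1+e_2)$.
\item[(III)] $\Sigma=G_2$ and $\sharp\Theta=1$.
\item[(IV)] $\Sigma=C_r$ or $BC_r$ with $r\ge2$, $\xi\in\R e_1$, and $m_{e_1-e_2}>m_{2e_1}\in\{1,3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l$ be the number of reflections that move $\xi$. The minimal representatives of the cosets in $W/W_\xi$ take all lengths $0,\dots,l$. If (I) fails, there is exactly one of each length. Then $\Theta$ consists of one root, and the Coxeter graph is a path starting at that root in which only the last edge can be multiple. Indeed, a branching, or a node beyond a multiple edge, gives two representatives of equal length.

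Apart from (II) and (III), there are three possibilities. Rank one gives the right column of the table. An end node of $A_r$, $r\ge2$, gives the left column. The last possibility is $\xi\in\R e_1$ in $C_r$ or $BC_r$, $r\ge2$. By \cite[Chapter~X, Table~VI]{He1}, the pair $(m_{e_1-e_2},m_{2e_1})$ is then $(1,1)$ for $\mathfrak{sp}_{2r}(\R)$, $(2,2)$ for $\mathfrak{sp}_{2r}(\C)$, $(4,3)$ for $\mathfrak{sp}(r,r')$, and $(a,1)$ with $a\ge2$ otherwise. The first two give $\R P^{2r-1}$ and the diagonal of $\C P^{2r-1}$. The others give (IV).
\end{proof}

\subsection{Line bundles and disks}\label{ss:bundles}
For a simple root $\alpha$, let $\hat\alpha=2\alpha$ if this is a root, and $\hat\alpha=\alpha$ otherwise. Define $\lambda_\alpha\in\fa$ by $\lambda_\alpha(\hat\beta^\vee)=2\delta_{\alpha\beta}$ for all simple $\beta$. By the Cartan--Helgason theorem \cite[Chapter~V, Theorem~4.1]{He2}, every sum of the $\lambda_\alpha$ is the highest weight of an absolutely irreducible real representation of $G$, whose highest weight space is a line fixed pointwise by $Z_K(\fa)$.

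For $\alpha\in\Theta$ this gives a real holomorphic map from $M$ to a projective space. Let $\cL_\alpha$ be the pullback of $\mathcal O(1)$, with its invariant metric, and let $\omega_\alpha\ge0$ be its Chern form. Since $\xi$ is a positive combination of these weights,
\begin{equation}\label{e:omega}
\omega=\sum_{\alpha\in\Theta}c_\alpha\omega_\alpha,\qquad c_\alpha>0.
\end{equation}

Put $\lambda=\sum_{\alpha\in\Theta}\lambda_\alpha$ and $\cL=\bigotimes_{\alpha\in\Theta}\cL_\alpha$. The representation $V_\lambda$ gives an embedding $L\subset\mathbb P(V_\lambda)$, and linear forms on $V_\lambda$ are real sections of $\cL$. We call such a section \emph{nonnegative} if it is nonnegative on the $G$-orbit of a fixed highest weight vector.

The highest weight coordinate $s_\xi$ is nonnegative, because it is positive on the open dense Bruhat cell of $G$. Its translates by $N_K(\fa)$ are the extremal weight coordinates $s_y$, $y\in W\xi$. The chart at $y$ is $\{s_y\ne0\}$, so $s_0=\sum_y s_y$ has no zero on $L$. Likewise, each $\cL_\alpha$ has a real section $s_{0,\alpha}$ with no zero on $L$.

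\begin{lem}\label{lem:disk}
Suppose that $n\ge3$ and that $(M,L)$ is not in the table. For each $\alpha\in\Theta$ there is a disk with boundary on $L$, of area $c_\alpha$ and Maslov index $\mu\in[2,2n-2]$.
\end{lem}

\begin{proof}
A real $\mathfrak{sl}_2$-triple for $\hat\alpha$ gives a real rational curve through $\xi$ on which $\cL_\beta$ has degree $2\delta_{\alpha\beta}$. One half of this curve is a disk of area $c_\alpha$. Its Maslov index is the Chern number of the curve:
\[
\mu=\sum_{\beta(\xi)>0}m_\beta\,\beta(\hat\alpha^\vee),\qquad\text{while}\qquad n=\sum_{\beta(\xi)>0}m_\beta .
\]
The root $\hat\alpha$ contributes $2m_{\hat\alpha}$ to $\mu$. If $\alpha\neq\hat\alpha$, then $\alpha$ contributes $m_\alpha$. Group the other positive roots into $\alpha$-strings $\gamma,\dots,\gamma+j\alpha$. By symmetry a string contributes zero unless $\gamma(\xi)=0$. In that case it contributes $-m_\gamma\gamma(\hat\alpha^\vee)\in[0,jm_\gamma]$ to $\mu$, and at least $jm_\gamma$ to $n$. Hence $2\le\mu\le n+m_{\hat\alpha}$.

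This proves the lemma unless $m_{\hat\alpha}\ge n-1$. In that case at most two roots are positive on $\xi$. Rank one and $A_2$ then give entries of the table. So $\Sigma=A_1\times A_1$, and $\mu=2m_\alpha=2n-2$.
\end{proof}

\subsection{A clean sphere}\label{ss:sphere}
Suppose that $\Sigma=C_r$ or $BC_r$, where $r=1$ is allowed, and that $\xi\in\R e_1$. Rescale so that the $e_i$ are orthonormal and $\xi=e_1$. Put
\[
k=m_{2e_1},\quad h=h_{e_1},\quad g_\theta=\exp(i\theta e_1),\quad q=e_1,\quad p=-e_1 .
\]
The maps $g_\theta$ form a circle action of period $2\pi$. The orbit of $q$ under the subgroup generated by $\fg_{\pm2e_1}$ is a round $k$-sphere $S\subset L$ through $p$ and $q$.

In the charts at $p$ and $q$, the sphere $S$ is the subspace where the circle has weight $\pm2$, and the other weights are $\pm1$. In the remaining charts the weights are $0,\pm1$. Consequently:

\begin{enumerate}
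\item[(S1)] $g_{\pi/2}(S)=S$, and $S$ is a clean component of $L\cap g_{\pi/2}(L)$.
\item[(S2)] The critical set of $h|_L$ consists of the nondegenerate extrema $p,q$, at levels $-1,1$, and a set $L''\subset h^{-1}(0)$ disjoint from $S$. The circle acts freely at every point of $L\setminus(S\cup L'')$.
\end{enumerate}

\subsection{Lagrangian spectral invariants}
Let $L$ be monotone with $N_L\ge2$. We identify $QH_*(L)$ with Floer homology. It is an algebra over the quantum homology of $M$, with product $\circ$ of degree $-n$ and module action $\bullet$ of degree $-2n$ \cite{BC}. One calls $L$ \emph{wide} if $QH_*(L)\cong H_*(L)\otimes\Lambda$. When $N_L>n$, this isomorphism is canonical.

For $\alpha\neq0$, the number $\ell(\alpha,H)$ is continuous in $H$ and has the following properties. The first two are from \cite{LZ}, and the third is \cite[Theorem~3]{Go1}.

\begin{enumerate}
\item[(L1)] $\ell(\alpha,H)$ belongs to the action spectrum, which is a union of at most $\sharp(L\cap\varphi_H^1(L))$ cosets of $A_L\Z$.
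\item[(L2)] $\ell(t\alpha,H)=\ell(\alpha,H)-A_L$.
\item[(L3)] If $L$ is wide, $L\cap\varphi_H^1(L)$ is finite, and $x\in H_j(L)$ with $n-N_L<j<n$, then $\ell(x\circ\alpha,H)<\ell(\alpha,H)$.
\end{enumerate}

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:LS}}
Take $H$ nondegenerate and $J$ regular, and make $z$ generic. Since $z$ has codimension at least two, it misses the chords of $H$. For capped chords with $|\tilde x|-|\tilde y|=k$, consider the triples
\[
(u,t,b),\qquad t\in[0,1],\quad b\in Z,\quad u(0,t)=z(b),
\]
where $u$ is a parametrized Floer strip from $\tilde x$ to $\tilde y$. They form a manifold of dimension zero. Their number modulo two is the coefficient of $\tilde y$ in $\cD_z\tilde x$.

Strips of index at most $k+1<N_L$ cannot bubble, because the remaining broken strip would have negative index. The parameter $t$ stays away from $0$ and $1$, because $z$ misses $L$. So the count is finite. The one-dimensional spaces of triples are compactified by once-broken strips with the marked point on one of the two pieces. This gives $\partial\cD_z=\cD_z\partial$.

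Given two sets of data, take a continuation equation and a homotopy $z_s$ in $M\setminus L$. Count the solutions $u$ of index $k-1$ together with $(s,t,b)$ such that $u(s,t)=z_s(b)$. By the same compactness argument, this is a chain homotopy showing that $\cD_z$ commutes with continuation. Thus $\cD_z$ is defined on $QH_*(L)$ and is homotopy invariant.

Now let $H$ have finitely many chords, and choose $z$ to miss them. There is $\hbar>0$ such that, for all data $(H',J',z')$ close to $(H,J,z)$, every Floer strip meeting $z'$ has energy at least $\hbar$. Otherwise a sequence of such strips would converge on compact sets to a chord of $H$ that meets $z$. Therefore $\ell(\cD_z\alpha,H')\le\ell(\alpha,H')-\hbar$ for nondegenerate $H'$ close to $H$. Letting $H'\to H$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Spheres have $cl=\Crit=2$, and $\F P^m$ has $cl=\Crit=m+1$. By \cite[Theorem~1]{Go1}, it remains to show $\Int(L)\ge cl(L)$ in the four new cases. In each of them $L$ is monotone and simply connected, so $N_L$ is twice the minimal Chern number of $M$. Let $H$ be a Hamiltonian for which $L\cap\varphi_H^1(L)$ is finite.

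\medskip\noindent\textbf{The octonionic plane.}
Here $n=16$ and $N_L=24>n+1$, so $L$ is wide. Let $x\in H_8(L)$ be the generator. Quantum multiplication by the point class of $E_6/P_1$ permutes the Schubert classes up to powers of the quantum variable \cite[Theorem~1]{CMP}. Hence $[pt]\bullet[L]$ is an invertible element of $QH_{-16}(L)=\{0,tx\}$. So $x$ is invertible, and $x^{\circ3}$ is the nonzero element $t[L]$ of $QH_{-8}(L)$. By (L2) and (L3),
\[
\ell([L],H)-A_L<\ell(x\circ x,H)<\ell(x,H)<\ell([L],H).
\]
By (L1) there are at least three intersection points.

\medskip\noindent\textbf{The spheres.}
Let $\F=\C$, $\bH$ or $\bO$, with $m=2$ in the last case. Then $\Sigma=BC_1$, and we use the notation of Section~\ref{ss:sphere}. We have $k=\dim_\R\F-1$ and $n=m(k+1)-1>k+1$. The minimal Chern numbers are $m$, $2m+1$ and $11$, so $N_L=n+k$. By (S1), the map
\[
\Xi:S\times[0,\pi/2]\to M,\qquad\Xi(y,\theta)=g_\theta y,
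\]
is a cycle relative to $L$.

\medskip\noindent\textbf{Step 1.} \emph{The class $[\Xi]\in H_{k+1}(M,L)$ is nonzero.}

Realize $\F P^m$ as the projectivized rank one Hermitian matrices $Y=(Y_{ij})_{0\le i,j\le m}$, and let $\widehat M$ be its complexification. The pair $(M,L)$ is the section of $(\widehat M,\F P^m)$ by the hyperplane
\[
2\operatorname{Re}Y_{01}+\sum_{j\ge2}Y_{jj}=0;
\]
see \cite{LaM} for the octonionic case. The circle action extends to $\widehat M$ by $Y\mapsto aYa$, where $a=\operatorname{diag}(e^{i\theta},e^{-i\theta},1,\dots,1)$.

The matrices supported in the upper left $2\times2$ block form a sphere $\F P^1=S^{k+1}$. Its equator $\{\operatorname{Re}Y_{01}=0\}$ is $S$. On this sphere $g_{\pi/2}$ changes the sign of $Y_{01}$, so it exchanges the hemispheres $B_\pm$. The chain swept out by $g_\theta B_+$, $0\le\theta\le\pi/2$, has boundary $\Xi+B_++B_-$. Thus $[\Xi]=[\F P^1]$ in $H_{k+1}(\widehat M,L)$.

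The complexification of $\F P^1$ is a quadric $Q^{k+1}$ of even complex dimension. In it, the real sphere represents the difference of the two classes of maximal linear subspaces, which is nonzero modulo two. This quadric is the extremal fixed manifold of the circle action on $\widehat M$ given by $a=\operatorname{diag}(e^{i\theta},e^{i\theta},1,\dots,1)$. The moment map is a perfect Morse--Bott function \cite{Fr}, so the homology of the quadric injects into that of $\widehat M$. Finally, $H_{k+1}(\widehat M)$ injects into $H_{k+1}(\widehat M,L)$ because $H_{k+1}(L)=0$. This proves the claim.

By Lefschetz duality and Thom's realization theorem, there is a map $z$ as in Theorem~\ref{thm:LS} whose intersection number with $\Xi$ is odd.

\medskip\noindent\textbf{Step 2.} \emph{The sphere $L$ is wide, and $\cD_z[pt]=t[L]$.}

In rank one $L''$ is empty, so $L\cap g_{\pi/2}(L)=S$. The chords of $\frac\pi2h$ are therefore the paths that make up $\Xi$. The normal bundle of $S$ in $L$ is trivial. By the normal form for clean intersections \cite[Proposition~3.4.1]{Po}, near $S$ the two Lagrangians are
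\[
S\times\R^{n-k},\quad S\times i\R^{n-k}\quad\subset\quad T^*S\times\C^{n-k}.
\]
Perturb the second by a small Morse function on $S$ with two critical points. We obtain two chords $x_\pm$. They have cappings $\tilde x_\pm$ with $|\tilde x_+|-|\tilde x_-|=k$ and with small action difference.

Take a product almost complex structure near $S$. Strips from $\tilde x_+$ to $\tilde x_-$ have small energy, so they stay near $S$, and their $\C^{n-k}$-components vanish. By Floer's theorem for cotangent bundles \cite{Fl2}, for a suitable structure on $T^*S$ these strips are regular and correspond bijectively to the gradient lines on $S$.

Pass back to the Hamiltonian picture. The paths $u(0,\cdot)$ of these strips, together with $x_\pm$, form a family parametrized by $S$ that is $C^0$-close to $\Xi$. Hence $\cD_z\tilde x_+=\tilde x_-$. The Floer differential vanishes: for $k>1$ by degree, and for $k=1$ by degree and because there are two gradient lines. So $L$ is wide and $\cD_z\ne0$.

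The group $QH_{n-k}(L)$ is zero, since $0<n-k<n<N_L$. Therefore $\cD_z[L]=0$, and $\cD_z[pt]$ is the nonzero element $t[L]$ of $QH_{-k}(L)$.

\medskip
Theorem~\ref{thm:LS}, (L2) and (L3) now give
\[
\ell([L],H)-A_L<\ell([pt],H)<\ell([L],H).
\]
By (L1) there are at least two intersection points. \qed

\section{Merging critical points and intersections}\label{sec:merge}

\subsection{Critical points}
Call a compact subset of an $n$-manifold \emph{cellular} if it is the intersection of a sequence of smooth closed $n$-balls, each contained in the interior of the preceding one. The next lemma is Takens' construction \cite{Ta}, with added control on the differential.

\begin{lem}\label{lem:collapse}
Let $\phi$ be a smooth function on a Riemannian manifold $O$. Let $D\subset\phi^{-1}(0)$ be a cellular set containing all its critical points, and let $r>0$. There is a smooth function $\phi'$ with exactly one critical point, equal to $\phi$ outside a compact set, such that
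\[
\operatorname{dist}\big(d\phi'(u),\ [0,1]\cdot d\phi(u)\big)<r\qquad\text{for all }u\in O.
\]
If $\phi$ takes both signs in every neighborhood of $D$, the critical point is not a local extremum.
\end{lem}

\begin{proof}
For small $\varrho\in(0,1/2]$, choose a compactly supported smooth function $\zeta$ with
\begin{equation}\label{e:zeta}
\zeta(s)=s\ \text{ for }|s|\le1,\qquad-\varrho\le\zeta'\le1 .
\end{equation}
In any neighborhood of $D$ there is a compactly supported cutoff $\chi:O\to[0,1]$, equal to $1$ near $D$, with $d\chi(\nabla\phi)=0$ near $\phi^{-1}(0)$. To obtain it, extend a cutoff from the zero level along gradient lines. Put $v=\phi-\delta\chi\,\zeta(\phi/\delta)$, so that
\[
dv=\big(1-\chi\,\zeta'(\phi/\delta)\big)d\phi-\delta\zeta(\phi/\delta)\,d\chi .
\]
For small $\delta>0$, the function $v$ vanishes near $D$ and satisfies $v\phi\ge0$ and $dv(\nabla\phi)\ge0$. If $\varrho$ and then $\delta$ are small, it satisfies the required estimate with $r/2$ in place of $r$.

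Let $v_1$ be such a function, vanishing on an open neighborhood $V$ of $D$. Let $v_2,v_3,\dots$ be such functions whose cutoffs have supports in $V$ decreasing to $D$. Since $D$ is cellular, there are a point $o\in V$ and a diffeomorphism $\kappa:O\setminus\{o\}\to O\setminus D$ that is the identity outside a compact subset of $V$. Each $v_j\circ\kappa$ vanishes near $o$, so it extends smoothly over $o$. Also $v_1\circ\kappa=v_1$. Set
\[
\phi'=\sum_j\eps_j\,v_j\circ\kappa,\qquad\eps_j>0,\quad\sum_j\eps_j=1 .
\]
If $\eps_2,\eps_3,\dots$ are small and decrease fast enough, then $\phi'$ is smooth, flat at $o$, and $C^1$-close to $v_1$.

Near any point outside $D$ we have $v_j=\phi$ for large $j$. Hence $\sum\eps_jv_j$ has the sign of $\phi$ there, and has positive derivative along $\nabla\phi$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}
Put $d=n-k-2$. Use coordinates $(x,y,z)\in\R^{k+1}\times\R\times\R^d$ on $\R^n$, with dual coordinates $(x^*,y^*,z^*)$. Let $\Gamma\subset T^*\R^n$ be the graph of $d\phi_0$, where
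\[
\phi_0=y(|x|^2-1)+\tfrac12|z|^2 .
\]
In the isotropic subspace $E$ with coordinates $(x,y^*)$, consider the lens
\[
R=\{|x|^2-1\le y^*\le0\}.
\]
Its face $D_0=R\cap\{y^*=0\}$ lies in the zero section, and its other face $D_1$ lies in $\Gamma$. The zero section and $\Gamma$ meet cleanly along the rim $D_0\cap D_1\cong S^k$.

The hypothesis gives a map $w:R\to M$ with $w(D_i)\subset L_i$ that identifies the rim with $S$. For $k=0$ it is the given strip.

\medskip\noindent\textbf{Step 1.} \emph{An isotropic collar.}

Since $2(k+1)<n$, we may assume that $w|_{D_0}$ is an embedding whose interior misses $L_1$. Extend it to coordinates $(x,y,z)$ on a neighborhood in $L_0$. By the clean intersection normal form \cite[Proposition~3.4.1]{Po}, these coordinates extend near the rim to a Weinstein chart $\Psi$ that takes $\Gamma$ to $L_1$. The relative Weinstein theorem extends $\Psi$ to a neighborhood of $D_0$ in $T^*\R^n$.

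Similarly, we may assume that $w|_{D_1}$ is an embedding, equal to $\Psi$ near the rim, whose interior misses $L_0$. Near the rim, the composite of $\Psi$ with translation by $d\phi_0$ is a Weinstein chart for $L_1$. Extend this chart along $w(D_1)$.

In this chart, near the rim, $\Psi(E)$ is swept out by the multiples of the conormal vector $dy$. The conormal bundle of $w(D_1)$ in $L_1$ has rank $n-k-1>k+1$, so $dy$ extends to a nowhere vanishing section. Its small multiples, together with $\Psi|_E$, define an isotropic embedding $j$ of a neighborhood of $\partial R$ in $E$. Within $R$, it meets $L_i$ only along $D_i$.

\medskip\noindent\textbf{Step 2.} \emph{An isotropic lens.}

Extend $j$ to a smooth embedding of $R$ in the homotopy class of $w$. On a contractible neighborhood $O$ of its image, write $\omega=d\theta$. The form $j^*\theta$ is exact near $\partial R$. For $k=0$ this is the area hypothesis, and for $k>0$ the sphere $\partial R$ is simply connected. So near $\partial R$ the map $j$ lifts to an isotropic embedding into the contactization $O\times\R$.

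The space of isotropic $(k+2)$-frames in $\C^n$ is homotopy equivalent to $U(n)/U(d)$. This space is $2d$-connected, and $2d\ge k+1$. Hence the differential of the lift extends over $R$ as an isotropic monomorphism. Gromov's $h$-principle for isotropic immersions in contact manifolds, in its relative form \cite[Section~7.2]{CE}, says that such formal data can be deformed to an isotropic immersion without change near $\partial R$.

Projecting to $O$, we extend $j$ to an isotropic immersion of $R$. Since $\dim R<n$, general position makes it an embedding whose interior misses $L_0\cup L_1$.

The lens deformation retracts to $D_0$. So the trivialization of the symplectic normal bundle given by $\Psi$ extends over $R$. By the isotropic neighborhood theorem, $\Psi$ extends to a symplectic chart near $R$ that restricts to $j$. From now on we work in this chart. There $L_0$ is the zero section, while $L_1$ contains $D_1$ and equals $\Gamma$ near the rim.

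\medskip\noindent\textbf{Step 3.} \emph{Making $L_1$ a graph along $D_1$.}

Translation by $d(y(|x|^2-1))$ takes $D_0$ to $D_1$. It identifies the symplectic normal bundle of $D_1$ with the trivial bundle with coordinates $(y,z,y^*,z^*)$. The planes $\Pi_x=TL_1/TD_1$ are Lagrangian in this bundle. Near the rim they equal $\{y^*=0,\ z^*=z\}$, so they define a class
\[
[\Pi]\in\pi_{k+1}\big(U(d+1)/O(d+1)\big).
\]
The Lagrangian $L_1$ is transverse to the cotangent fibers along $D_1$ exactly when every $\Pi_x$ is a graph over the $(y,z)$-space.

Let $Q_x$ be a family of symmetric $d\times d$ matrices that are invertible near $|x|=1$. Choose symmetric matrices $B_x$ equal to $Q_x^{-1}-I$ near $|x|=1$. The function $\frac12B_x(z^*,z^*)$ generates a symplectomorphism $T$ that fixes the zero section and $R$ pointwise. On the normal bundle it acts by the shear $T_x:z\mapsto z+B_xz^*$. The family
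\[
\Pi^Q_x=T_x^{-1}\{y^*=0,\ z^*=Q_xz\}
\]
agrees with $\Pi$ near the rim. We can choose $Q$ so that $[\Pi^Q]=[\Pi]$, as follows.

\begin{itemize}
\item For $k=0$ the group is $\Z$. The two critical points of $\phi_0$ have equal Morse index, so $[\Pi]$ is, up to sign, the index of the strip. The class $[\Pi^Q]$ is, up to sign, the spectral flow of $Q$. This can be any integer of absolute value at most $d=n-2$.
\item For $k=1$ we have $d\ge2$. The group is $\Z_2$, detected by $w_2$ of the tautological bundle. For $\Pi^Q$ this bundle has clutching function $Q|_{S^1}$. The two classes are realized by $Q_x=I$ and $Q_x=\left(\begin{smallmatrix}x_1&x_2\\x_2&-x_1\end{smallmatrix}\right)\oplus I$.
\item For $k=3$ we have $d+1\ge5$, and the group is $\pi_4(U/O)=0$.
\end{itemize}

Lift a homotopy from $\Pi$ to $\Pi^Q$ to a path of symplectic automorphisms of the normal bundle, equal to the identity near the rim. This path is induced by a Hamiltonian that vanishes to second order along $D_1$ and is supported near the interior of $D_1$, away from $L_0$. Apply its flow to $L_1$; this does not change $L_0\cap L_1$. After a change of chart by $T$, the Lagrangian $L_1$ is transverse to the fibers along $D_1$.

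\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

The set $(L_1\cap R)\setminus D_1$ is now a compact subset of the interior of $R$. Since $\dim R<n$, it is removed by a small Hamiltonian perturbation supported away from $L_0\cup D_1$. Near $R$, the Lagrangian $L_1$ is then the graph of $d\phi$ for a function $\phi$ defined near $D_0$. Along $D_0$ we have $d\phi=(|x|^2-1)\,dy$, so we may take $\phi|_{D_0}=0$.

For a small neighborhood $O'$ of $D_0$ and small $r>0$, the fiberwise convex set
\[
\big\{(u,u^*):u\in O',\ \operatorname{dist}(u^*,[0,1]\cdot d\phi(u))<r\big\}
\]
lies in the chart and meets $L_1$ only in this graph. Let $\phi'$ be given by Lemma~\ref{lem:collapse}. The graphs of $d((1-t)\phi+t\phi')$ define an exact Lagrangian isotopy of $L_1$, hence a Hamiltonian one. It replaces $S$ by a single intersection point. \qed

\subsection{Functions with the fewest critical points}

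\begin{lem}\label{lem:function}
A real flag manifold $L$ of dimension $n\ge3$ carries a function $f$ with $\Crit(L)$ critical points such that:
\begin{enumerate}
\item[(i)] all local extrema of $f$ are nondegenerate;
\item[(ii)] some local minimum is joined to some local maximum by an arc along whose interior $f$ has positive derivative.
\end{enumerate}
Moreover, $\Crit(L)=cl(L)$ if $L$ is one of the manifolds in Corollary~\ref{cor:cl}.
\end{lem}

\begin{proof}
Suppose first that $n\ne4,5$. Take any $f$ with $\Crit(L)$ critical points. For a local maximum $q$ and small $\eps$, let $B$ be the component of $\{f\ge f(q)-\eps\}$ containing $q$. It lies in a coordinate chart. The gradient flow deforms $B$ into a small ball about $q$, and deforms $B\setminus\{q\}\simeq\partial B$ into the punctured ball. So $B$ is contractible and $\partial B$ is simply connected. Hence $B$ is a disk, by the $h$-cobordism theorem for $n\ge6$ and by Alexander's theorem for $n=3$. We may therefore make $q$ nondegenerate. Local minima are treated in the same way. This gives (i).

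For $n=4,5$, and for the last assertion, we construct $f$ directly. Call a manifold \emph{economical} if it has a Morse function with critical values $0,1,\dots,cl-1$, with one local minimum and one local maximum, and with all points of index one at level $1$. We record four sources of such manifolds.
\begin{itemize}
\item Spheres and projective spaces are economical.
\item Products of economical manifolds are economical: add the functions.
\item If $cl=\dim+1$, a self-indexing function works. By the Leray--Hirsch theorem this covers projectivized real vector bundles over $\R P^j$.
\item For $1\le i\le j$, the quadric $(S^i\times S^j)/\pm1$ is a linear $S^j$-bundle over $\R P^i$ with a section, and $cl=i+2$. Add a fiberwise height function with range $[0,1]$ to the function on the base.
\end{itemize}
By the classification of real simple Lie algebras, a flag manifold of a simple $\fg$ of dimension at most five is diffeomorphic to one of the following: a sphere; a projective space; a quadric; $S^2\times S^3$, for $\mathfrak{su}(2,2)$; $\R P^2\times S^3$, for split $G_2$ \cite{Mi}; or a projective bundle over some $\R P^j$, for two-step flags of $\mathfrak{sl}_3(\R)$, $\mathfrak{sl}_4(\R)$ and $\mathfrak{sp}_4(\R)$. So all the manifolds in Corollary~\ref{cor:cl} are economical.

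For a Morse function as in the definition, all levels are connected, by the conditions on the indices. On each intermediate critical level, join the critical points by a tree with smooth edges that are straight in Morse charts, as in \cite{Ta}. Such a tree is cellular. Lemma~\ref{lem:collapse} then gives a function with $cl(L)$ critical points that satisfies (i).

It remains to prove (ii). Fix a local minimum, and consider the points reached from it by arcs along which $f$ has positive derivative. Let $c$ be the supremum of $f$ on these points. Choose $\eps$ so that $[c-\eps,c)$ consists of regular values. The components of $f^{-1}(c-\eps,c)$ are products, so some component $C$ is reached entirely. A regular point of $\overline C\cap f^{-1}(c)$ would allow us to pass above $c$. Hence this nonempty set is finite. If $q$ is one of its points, then $C$ is open and closed in a punctured ball about $q$. So $q$ is a local maximum, and the required arc exists.
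\end{proof}

\section{Proofs of Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:cl}}\label{sec:upper}

Let $(M,L)$ be a real flag manifold that is not in the table. We treat $n\le2$ first, and then the four cases of Lemma~\ref{lem:cases}.

\subsection{Dimension two}
If $n\le2$, then $L$ is the product of the equators in $S^2\times S^2$, with hemispheres of areas $a\le b$. The case $a=b$ is due to Gong \cite{Go2}. Rotate the first equator through a right angle, producing four lunes of area $a/2$. Rotate the second so that two opposite lunes have area $a/2$. The resulting torus $L_1$ meets $L$ in four points.

Let $g(x)$ be a suitable multiple of $x^3/3-x$. By Moser's argument, a neighborhood of each of these lunes, with its two curves, is symplectomorphic to a neighborhood of the region over $[-1,1]$ between the zero section and the graph of $dg$ in $T^*\R$. The same holds with $-g$ in place of $g$. Near a product of two lunes, $L_1$ is thus the graph of $d\phi$, where $\phi(x,x')=g(x)-g(x')$. Lemma~\ref{lem:collapse}, applied near the diagonal segment, merges the two intersection points at its ends.

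Order the corners of a lune by the boundary orientation of its side on the equator. The merged points are (first corner, second corner) and (second corner, first corner). Two lunes in the same hemisphere order their corners in opposite ways, while two opposite lunes order them in the same way. So pair the two northern lunes of the first sphere with the two chosen lunes of the second. This merges two complementary pairs of points, by isotopies with disjoint supports. Hence $\Int(L)\le2<3=cl(L)=\Crit(L)$.

From now on $n\ge3$.

\subsection{Cases (I), (II) and (III)}

\begin{lem}\label{lem:section}
In these cases there are distinct points $p,q\in W\xi$ and a real section $s$ of $\cL$ whose zero set in $L$ is $\{p,q\}$. The section is a finite sum of nonnegative sections, each of which is an eigenvector for the one-parameter groups $\exp(tp)$ and $\exp(tq)$.
\end{lem}

\begin{proof}
Let $q=\xi$ and $p=w\xi\ne q$. Put $s'=\sum s_y$, summed over $y\in W\xi\setminus\{p,q\}$. For any $v\in L\subset\mathbb P(V_\lambda)$ and regular $X$, the trajectory $\exp(tX)v$ converges to a point of $W\xi$. So the convex hull of the weights occurring in $v$ has all its vertices in $W\lambda$. If $s'(v)=0$, this hull lies in the segment $[\lambda,w\lambda]$. Then $v$ is fixed by $\exp(tX)$ for all $X\perp\lambda-w\lambda$, and $s_q(v)\ne0$ unless $v=p$.

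In case (I), choose $p$ not to be a reflection of $q$. Since $\lambda$ and $\xi$ have the same stabilizer, $w\lambda$ is not a reflection of $\lambda$. So $\lambda-w\lambda$ is parallel to no root, and its orthogonal complement contains a regular element. By (F1), every zero of $s'$ in $L$ lies in $W\xi$. Thus $s=s'$ works.

In case (II), take $p=-q$. The other points of $W\xi$ are orthogonal to $\xi$, so $s'$ is invariant under $\exp(t\xi)$. Let $s$ be the average of $s'$ over the stabilizer $K_\xi$. It is nonnegative and invariant under $\exp(t\xi)$, and it vanishes at $p$ and $q$.

Let $\beta$ be the unique positive root parallel to $\xi$. By the first paragraph, a zero of $s$ in $L\setminus\{p\}$ has the form $\exp(Y)q$ with $\Ad(K_\xi)Y\subset\fg_{-\beta}$. There is a root $\gamma\perp\beta$ such that $\gamma-\beta$ is a root: take $\gamma=e_2$ in $B_r$ and $\gamma=e_1-e_2$ in $BC_2$. For $Z\in\fg_\gamma$, the element $Z+\vartheta Z$ lies in the Lie algebra of $K_\xi$, and it follows that $[Z,Y]=0$. If $Y\ne0$, then $\operatorname{ad}Y:\fg_\gamma\to\fg_{\gamma-\beta}$ is onto by the representation theory of $\mathfrak{sl}_2$. This is a contradiction, so $Y=0$.

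In case (III), $\fg$ is split or complex, and $\lambda$ is twice a root. The manifold $L$ embeds in the real or complex projectivization of the representation $V'$ with highest weight $\lambda/2$. The squared moduli of linear forms on $V'$ are nonnegative sections of $\cL$. Take $p=-q$, and let $s$ be the sum of the squared moduli of all weight coordinates except the highest and the lowest. Its zero set is the intersection of $L$ with the line $pq$. A third point of this intersection would flow to $q$ along the line under $\exp(t\xi)$. This would give a vector of weight $-\lambda$ in $T_qL$. That is impossible, because $-\lambda$ is not a root.
\end{proof}

\noindent\textbf{Step 1.} \emph{A divisor between two Lagrangians.}

Take $f$ from Lemma~\ref{lem:function}. For $y\in\{p,q\}$, the function $h_y|_L$ has a nondegenerate maximum at $y$. After composing $f$ with a diffeomorphism, we may assume that its minimum is at $p$ and its maximum is at $q$. We may also assume that $f+h_p$ is constant near $p$ and $f-h_q$ is constant near $q$.

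The functions
\[
\sigma=s/s_0,\qquad\sigma_1=(s_q-s_p)/s_0
\]
are holomorphic near $L$ and real on $L$. Near $y\in\{p,q\}$, the quotient $s/s_y$ is a finite sum of nonnegative eigenfunctions of the contraction $\exp(ty)$, all vanishing at $y$. So the derivative of $\log(s/s_y)$ along $\nabla h_y$ is bounded above by a negative constant. The derivative of $\log(s_0/s_y)$ along $\nabla h_y$ tends to zero at $y$. Hence there are small disjoint balls $B_p,B_q\subset L$ about $p,q$ such that
\[
\begin{aligned}
d\sigma(\nabla f)>0,\quad\sigma_1<0&\qquad\text{on }B_p\setminus\{p\},\\
d\sigma(\nabla f)<0,\quad\sigma_1>0&\qquad\text{on }B_q\setminus\{q\}.
\end{aligned}
\]
Fix $\delta>0$ such that $\sigma>2\delta$ on $L$ outside these balls.

Let $L_\eps$ be the graph of $\eps\,df$ in a Weinstein neighborhood, chosen so that $L_\eps$ is parametrized by $x\mapsto x+\eps J\nabla f(x)+O(\eps^2)$. It meets $L$ in $\Crit(L)$ points. Put
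\[
\Phi=\sigma-\delta+i\eps^{3/2}\sigma_1 .
\]
In the above parametrization,
\[
\Phi|_{L_\eps}=\sigma-\delta+i\eps\,d\sigma(\nabla f)+O(\eps^{3/2}).
\]
Let $\eps$ be small. On both Lagrangians, $\operatorname{Re}\Phi>0$ outside the balls. On $L$, the function $\Phi$ meets the imaginary axis only below $0$ over $B_p$, and only above $0$ over $B_q$. On $L_\eps$ the opposite holds. In particular, $\Phi$ has no zero on $L\cup L_\eps$.

Every loop in $L$ or in $L_\eps$ can be moved off the balls, so $\Phi$ has winding number zero along it. Now let $\gamma$ be a path in $L$ from $p$ to $q$ that leaves $B_p$ once and enters $B_q$ once. Along $\gamma$ the argument of $\Phi$ increases by about $2\pi$. Along the corresponding path in $L_\eps$ it decreases by about $2\pi$. So $\Phi$ has winding number $2$ along the boundary of the thin strip
\[
u_\gamma(r,t)=\big(\gamma(r),\,t\eps\,df(\gamma(r))\big).
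\]
This strip has area $\eps(f(q)-f(p))$ and index $n$.

\medskip\noindent\textbf{Step 2.} \emph{Inflation.}

Let $e$ be a holomorphic section, without zeros on $L\cup L_\eps$, of a Hermitian line bundle with Chern form $\omega'\ge0$. Normalize $d^c$ so that $dd^c\log|e|=-\omega'$ where $e\ne0$. Choose a smooth convex function $\rho$ that is constant near $-\infty$ and is the identity on a neighborhood of $[\min_{L\cup L_\eps}\log|e|,\infty)$. Then
\[
\eta(e)=\omega'+dd^c\rho(\log|e|)=(1-\rho')\,\omega'+\rho''\,d\log|e|\wedge d^c\log|e|
\]
is a smooth closed semipositive $(1,1)$-form that vanishes near $L\cup L_\eps$. For a two-chain $C$ with boundary on $L\cup L_\eps$, Stokes' theorem gives
\begin{equation}\label{e:stokes}
\int_C\eta(e)=\int_C\omega'+\int_{\partial C}d^c\log|e| .
\end{equation}
Let $c=\min c_\alpha$ in \eqref{e:omega}, and set
\[
\eta=c\,\eta(\Phi s_0)+\sum_{\alpha\in\Theta}(c_\alpha-c)\,\eta(s_{0,\alpha}),\qquad\omega_t=(1-t)\omega+t\eta .
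\]
For $0\le t<1$ the form $\omega_t$ is K\"ahler, and both $L$ and $L_\eps$ are Lagrangian for it.

If $e$ is real, then $|e|$ is $\tau$-invariant, so $d^c\log|e|$ restricts to zero on $L$. The integral of $d^c\log|\Phi|$ along a loop is the winding number of $\Phi$. Thus \eqref{e:stokes} has two consequences.
\begin{itemize}
\item If $\partial C\subset L$, then $\int_C\eta=\int_C\omega$.
\item If $C$ lies near $L$, where $s_0$ and the $s_{0,\alpha}$ do not vanish, then $\int_C\eta$ is $c$ times the winding number of $\Phi$ along $\partial C$.
\end{itemize}
In particular, both $\eta$ and $\omega$ integrate to zero over the thin cylinder between a loop in $L$ and the corresponding loop in $L_\eps$. So the classes of $\omega_t$ in $H^2(M,L;\R)$ and in $H^2(M,L_\eps;\R)$ do not depend on $t$.

Moser's argument gives diffeomorphisms $\psi_t$ with $\psi_t(L)=L$ and $\psi_t^*\omega_t=\omega$. Along the Lagrangian isotopy $\psi_t^{-1}(L_\eps)$ the areas of relative cycles are constant. Since $H_1(M;\R)=0$, this isotopy is exact, hence Hamiltonian. It therefore suffices to reduce the intersection of $L$ and $L_\eps$ in $(M,\omega_t)$ for one value of $t$.

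\medskip\noindent\textbf{Step 3.} \emph{Merging the two extrema.}

By Steps 1 and 2,
\[
\int_{u_\gamma}\omega_t=(1-t)\,\eps\,(f(q)-f(p))+2ct .
\]
For small $\eps$ this equals $c$ at some $t\in(0,1/2)$. Lemma~\ref{lem:disk} gives a disk on $L$ of $\omega_t$-area $c$ and Maslov index $\mu\in[2,2n-2]$. Glue it to $u_\gamma$ with reversed orientation. The resulting strip has area zero and index $n-\mu$, and $|n-\mu|\le n-2$. Theorem~\ref{thm:merge}(i) merges $p$ and $q$. Hence $\Int(L)\le\Crit(L)-1$.

\subsection{Case (IV)}
We use the notation of Section~\ref{ss:sphere}, and put $a=m_{e_1-e_2}>k$. Then $n\ge2a+k\ge2k+3$.

\medskip\noindent\textbf{Step 1.} \emph{The manifold $L$ is $k$-connected, and $S\to\mathcal P(L,g_{\pi/2}(L))$ is null-homotopic.}

Let $X$ be regular and dominant. At each point of $W\xi\setminus\{p\}$, the descending directions of $h_X|_L$ include a root space $\fg_{\pm e_i\pm e_j}$ with $i\neq j$. So all critical points other than the minimum have index at least $a>k$, and $L$ is $k$-connected.

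The maps $g'_s=\exp(is(e_2+\dots+e_r))$ fix $S$ pointwise. Thus $S\subset L\cap g'_sg_{\pi/2}(L)$ for all $s$. For $s=\pi/2$, \eqref{e:sym} shows that this intersection is the fixed set $L'$ of $\exp(i\pi(e_1+\dots+e_r))$ in $L$. In each chart, $L'$ is the sum of the root spaces other than the $\fg_{\pm e_i}$. The same index count therefore shows that $L'$ is $k$-connected. So $S$ contracts through constant paths when $s=\pi/2$. The claim for $s=0$ follows by homotopy invariance.

\medskip\noindent\textbf{Step 2.} \emph{There is a function $f:L\to[-1,1]$ with $\Crit(L)$ critical points that equals $h$ near $S$.}

Take $f$ and the arc from Lemma~\ref{lem:function}. Lower $f$ near the start of the arc and raise it near the end, so that these points become the unique global extrema. After composing with diffeomorphisms of $L$ and $\R$, we may assume that $f=h$ on $\{|h|\ge b'\}$ and $|f|<b'$ elsewhere, for some $b'<1$.

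Fix $b\in(b',1)$ and let $N=L\cap\{|h|\le b\}$. Parametrize $S\cap N$ by an embedding $A:S^{k-1}\times[-b,b]\to N$ with $h(A(x,t))=t$. A thin tube about the arc contains an embedding $A'$ with $f(A'(x,t))=t$. Near $t=\pm b$ the levels are $(n-1)$-spheres, in which all embeddings of $S^{k-1}$ are isotopic. So we can arrange that $A'=A$ near the ends.

Since $N$ is $k$-connected, $A$ and $A'$ are homotopic relative to the ends. Since $n\ge2k+2$, they are ambient isotopic relative to a neighborhood of $\partial N$. We may thus assume that $f=h$ on $S$. In a thin product neighborhood of $A$, both $\partial_tf$ and $\partial_th$ are positive. Replace $f$ there by $f+\rho\,(h-f)$, where $\rho$ is a cutoff depending only on the normal coordinate. This creates no critical points, and now $f=h$ near $S$.

\medskip\noindent\textbf{Step 3.} \emph{Slowing down the rotation.}

Let $C$ be the union of the circle orbits through $S\cap h^{-1}(0)$. It consists of regular points of $h$, and $C\cap L=S\cap h^{-1}(0)$. Choose a function $\chi$ on the level $h^{-1}(0)\subset M$, with values in $[0,1]$ and invariant under the circle and $\tau$. We require $\chi=0$ near $C$, and $\chi=1$ outside a small neighborhood of $C$. Extend $\chi$ to a region $\{|h|<2\delta_0\}$ so that it is constant along the gradient lines of $h$. If the neighborhood of $C$ is small, the gradient lines through $L\cap\supp(1-\chi)$ miss $\supp(f-h)$ and $L''$.

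Let $\zeta$ be as in \eqref{e:zeta}. Choose $\delta>0$ so that $\zeta(h/\delta)$ is supported in $\{|h|\le\delta_0\}$, and so that the following holds:
\begin{enumerate}
\item[$(*)$] if $y\in L$, $|h(y)|\le\delta_0$, $|r|\le\pi\delta\max|\zeta|$, and $\varphi_\chi^r(y)$ lies on the circle orbit of $y$, then $\varphi_\chi^r(y)=y$.
\end{enumerate}
To see that this is possible, we need only consider points with $d\chi(y)\ne0$. By (S2), they lie in a compact subset of the locus where the circle acts freely. The Hamiltonian vector field of $\chi$ is orthogonal to the orbits. So it descends to a vector field on the quotient that is nonzero at the image of $y$. On compact sets, the periods of nonconstant closed orbits of a smooth vector field have a positive lower bound \cite{Yo}. This gives $(*)$ for small $\delta$.

Put $V=\{|h|<\delta\}\setminus\supp(1-\chi)$. This is an open subset of $M$, invariant under the circle and $\tau$, and it contains $L''$.

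We next compress $\supp(f-h)$ into $V$. Choose a diffeomorphism $\upsilon$ of $[-1,1]$ that is the identity near $0$ and $\pm1$ and satisfies $\upsilon^{-1}[-b,b]\subset(-\delta,\delta)$. By (S2), sliding along gradient lines defines a diffeomorphism $\Upsilon$ of $L$ with $h\circ\Upsilon=\upsilon\circ h$. Replace $f$ by $\upsilon^{-1}\circ f\circ\Upsilon$. The number of critical points does not change, and now $\supp(f-h)\subset V$.

Extend $f-h$ to a $\tau$-invariant function $F$ with compact support in $V$. For small $\eps>0$ define
\[
H=\frac\pi2\Big(h-(1-\eps)\,\delta\chi\,\zeta(h/\delta)+\eps F\Big).
\]
This function is $\tau$-invariant, and it equals $\frac\pi2h$ near the circle orbits through $S$. Its flow preserves $V$. In view of \eqref{e:sym}, we determine the points $y\in L$ with $\varphi_H^2(y)=y$.

On $V$ we have $H=\frac\pi2\eps(h+F)$. For small $\eps$, the period bound shows that the solutions in $V$ are the critical points of $h+F$ on $L\cap V$. By $\tau$-invariance, these are the $\Crit(L)-2$ critical points of $f$ other than $p$ and $q$.

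Outside $V$, the Hamiltonian $H$ is a function of $h$ and $\chi$, which Poisson commute. Hence $\varphi_H^2(y)=g_\theta\varphi_\chi^r(y)$, where
\[
\theta=\pi\big(1-(1-\eps)\chi\,\zeta'(h/\delta)\big)\in(0,3\pi/2],\qquad r=-\pi(1-\eps)\,\delta\,\zeta(h/\delta)
\]
are evaluated at $y$. If $\varphi_H^2(y)=y$, then $(*)$ gives $g_\theta y=y$. By (S2), and since $L''\subset V$, it follows that $y\in S$.

Thus $L\cap\varphi_H^1(L)$ consists of $\Crit(L)-2$ points and the sphere $S$, which is clean by (S1).

\medskip\noindent\textbf{Step 4.} \emph{Collapsing the sphere.}

All the Hamiltonians on the segment from $\frac\pi2h$ to $H$ have the same flow on $S$. By Step~1, the map $S\to\mathcal P(L,\varphi_H^1(L))$ is therefore null-homotopic. Theorem~\ref{thm:merge}(ii) replaces $S$ by one point, and $\Int(L)\le\Crit(L)-1$.

\medskip
This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:cl} follows from part (b), the last assertion of Lemma~\ref{lem:function}, and the two-dimensional case above. \qed

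\section{Concluding remarks}\label{sec:rem}

Theorem~\ref{thm:main} decides the strong form of the conjecture for every real flag manifold. It decides the homological form when $cl(L)=\Crit(L)$. We have not decided the homological form when $cl(L)<\Crit(L)$, and we have not computed $\Int(L)$ in general. A test case is the group $Sp(2)$ in the complex Lagrangian Grassmannian $LG(4,8)$. There $cl=3$ and $\Crit=4$ by Schweitzer's computation \cite{Sc}, so our theorem gives $\Int\le3$.

When $L$ is the diagonal of a complex flag manifold, the Hamiltonian images constructed here need not be graphs. Theorem~\ref{thm:main}(b) therefore makes no assertion about fixed points of Hamiltonian diffeomorphisms.

\end{document}
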